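\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\frH{\mathfrak{H}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A $W^n_p$-Theory of Stochastic Parabolic Systems\\ on $C^1$-domains, with Sharp Weights for $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
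We solve the Dirichlet problem for stochastic parabolic systems with gradient noise on bounded $C^1$-domains in weighted $W^n_p$-spaces, $p\ge2$. The permitted weights are governed by a one-dimensional system in the normal direction. For $p=2$ we determine their sharp range in terms of the strength of the normal noise, both for general systems and for symmetric ones. The symmetric case improves the Krylov--Lototsky range for single equations to the optimal one. For $p>2$ we obtain an explicit range, which is the full deterministic range when the noise is tangential.
\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
\begin{aligned}
du={}&(A^{ij}u_{x^ix^j}+B^iu_{x^i}+Cu+f)\,dt\\
&+(\Sigma^i_mu_{x^i}+\Gamma_mu+g_m)\,dw^m_t,\qquad u(0)=u_0,
\end{aligned}
\end{equation}
in a domain $\cO\subset\bR^d$, with zero boundary values. The unknown is $\bR^{d_1}$-valued, the coefficients are real $d_1\times d_1$ matrices depending on $(\omega,t,x)$, and $w^1,w^2,\dots$ are independent Wiener processes. Single equations of this form arise in filtering, and systems in models of random strings and fluids.

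Derivatives of solutions blow up at $\partial\cO$ \cite{Kr94}. One therefore measures $u/\rho$, $u_x$, $\rho u_{xx},\dots$ in $L_p(\rho^{\theta-d}dx)$, where $\rho$ is the distance to the boundary. For the heat equation the permitted range is $d-1<\theta<d-1+p$ \cite{Kr99b}, and the same holds for deterministic systems \cite{DK}. For a single equation with $|\xi^i\Sigma^i|^2\le2\beta\,\xi^i\xi^jA^{ij}$ for all $\xi$, where $\beta<1$, Krylov and Lototsky \cite{KLo} obtained the range
\begin{equation}\label{KLrange}
d-1+p-\frac{p}{1+(p-1)\beta}<\theta<d-1+p
\end{equation}
on a half space, and Kim \cite{Kim} passed to $C^1$-domains. Some restriction is necessary (\cite{Kr03}; see also \cite{Ge}), and the sharp range is recorded as open by Kim and Ryu \cite[Section 2.2]{KR}. For single equations with tangential noise, Du \cite{Du20,Du26} proved unweighted estimates under compatibility conditions.

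For systems, Kim and Lee \cite{KL} treated $p=2$. Their main theorem assumes a weighted inequality in the half space, called admissibility, which they verify under four algebraic conditions. They leave open the sharpness of these conditions and the case $p>2$. On $\bR^d$ and on the torus, $W^n_p$-estimates are known when the $\Sigma^i_m$ are diagonal or nearly so \cite{MR,KL2,PV,AV}. Du, Liu and Zhang \cite{DLZ} found a $p$-dependent parabolicity condition and derived Schauder and $L_p(\Omega;W^n_2)$ estimates from it. We know of no $W^n_p$-theory under their condition, even on $\bR^d$.

Our goal is to develop that theory on $C^1$-domains and to settle the range of $\theta$ for $p=2$. Let $n$ be the unit normal, and let $\beta<1$ be such that, near the boundary,
\begin{equation}\label{ratio}
\sum_m|n^i\Sigma^i_m\eta|^2\le2\beta\,\eta\cdot n^in^jA^{ij}\eta,\qquad\eta\in\bR^{d_1}.
\end{equation}
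Parabolicity always provides such a $\beta$. Our main result, Theorem \ref{main}, gives unique solvability in the following cases.

(a) $p=2$ and
\begin{equation}\label{ra}
d-1+\frac4\pi\arctan\sqrt\beta<\theta<d+1 .
\end{equation}
Thus every stochastically parabolic system is solvable for $d\le\theta<d+1$, with no admissibility or symmetry assumption.

(b) $p=2$, the matrix $n^in^jA^{ij}$ is symmetric, and
\begin{equation}\label{rb}
d+1-\frac{\pi}{\arccos(-\beta)}<\theta<d+1 .
\end{equation}
For $0<\beta<1$ this is strictly larger than \eqref{KLrange}: it replaces $\beta$ there by $\frac2\pi\arcsin\beta$. The number $\pi/\arccos(-\beta)$ is the classical exit exponent of planar Brownian motion from a wedge of angle $\arccos(-\beta)$.

(c) $p\ge2$, $\beta_p:=(p-1)(100\varkappa)^{1-2/p}\beta<1$, and
\begin{equation}\label{rc}
d-1+\frac{2p}\pi\arctan\sqrt{\beta_p}<\theta<d-1+p .
\end{equation}
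Here $\varkappa$ bounds the condition number of the symmetric part of $n^in^jA^{ij}$. For $p=2$ this is (a). For tangential noise it is the full range $(d-1,d-1+p)$.

Theorem \ref{sharp} shows that the lower endpoints in (a) and (b) cannot be lowered. The counterexamples have constant coefficients, and in (b) the example is a single equation. For $p>2$ and $\beta>0$ we do not determine the sharp range.

We take the parabolicity condition, and its use in It\^o's formula for $\|u\|_2^p$, from \cite{DLZ}. The interior estimates and the localization by slowly varying cutoffs follow \cite{KLo,KK,KL}. The new steps are the summation over frequencies in Section \ref{whole}, the reduction to one dimension and the Lyapunov functions in Section \ref{half}, and the counterexamples.

Section \ref{whole} treats $\bR^d$, Section \ref{half} the half space, and Section \ref{dom} bounded domains. Section \ref{opt} proves sharpness.

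We write $x=(x^1,x')$ and $\bR^d_+=\{x^1>0\}$. The symbols $D$ and $D'$ stand for the gradients in $x$ and $x'$. Repeated indices $i,j,m$ in the coefficients are summed, and $|\cdot|$ includes the $\ell_2$-norm in $m$. Positive constants $N$ and $c$ may change from line to line. In Sections \ref{whole} and \ref{half} the constants in our estimates do not depend on $T$ unless we say so.

\section{The system on $\bR^d$}\label{whole}

Fix a stochastic basis satisfying the usual conditions, $p\in[2,\infty)$ and $T<\infty$. Let $H^\gamma_p$ be the space of Bessel potentials. Let $\bH^\gamma_p$ be the space of predictable elements of $L_p(\Omega\times(0,T);H^\gamma_p)$, and put $\bL_p=\bH^0_p$. We use the same symbols for $\ell_2$-valued functions. We write $u\in\cH^{\gamma+2}_p$ if $u\in\bH^{\gamma+2}_p$, $u(0)=0$, and $du=f\,dt+g_m\,dw^m_t$ in the sense of distributions for some $f\in\bH^\gamma_p$, $g\in\bH^{\gamma+1}_p$.

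\begin{assumption}\label{par}
The coefficients are predictable in $(\omega,t)$ and Borel in $x$, jointly, and $|A^{ij}|+|\Sigma^i|\le K$. There is $\delta>0$ such that at each $(\omega,t,x)$, for some symmetric matrices $S^i_m$ and all $\xi\in\bR^d$, $\eta\in\bR^{d_1}$,
\begin{equation}\label{msp}
\xi^i\xi^j\,\eta\cdot A^{ij}\eta-\tfrac12|\xi^i\Sigma^i\eta|^2-\tfrac{p-2}2|\xi^i(\Sigma^i-S^i)\eta|^2\ge\delta|\xi|^2|\eta|^2 .
\end{equation}
\end{assumption}

This is the condition of \cite{DLZ}, where the factor $p-2$ is shown to be optimal. For $p=2$ it is the Legendre--Hadamard form of stochastic parabolicity, which is weaker than the condition in \cite{KL}. If all $\Sigma^i_m$ are symmetric, it does not depend on $p$. It is preserved along the segment
\begin{equation}\label{seg}
A^{ij}_\kappa=\kappa A^{ij}+(1-\kappa)\delta1_{i=j}I,\qquad\Sigma^i_\kappa=\kappa\Sigma^i,\qquad0\le\kappa\le1 .
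\end{equation}

In this section and the next, $A^{ij}$ and $\Sigma^i$ do not depend on $x$, and we study
\begin{equation}\label{model}
du=(A^{ij}u_{x^ix^j}+f)\,dt+(\Sigma^i_mu_{x^i}+g_m)\,dw^m_t,\qquad u(0)=0 .
\end{equation}
By \eqref{msp} and Plancherel's theorem, this system is coercive on $H^1_0$ of any domain. For $f\in L_2(\Omega\times(0,T);H^{-1})$ and $g\in\bL_2$ it therefore has a unique \emph{variational solution} in $L_2(\Omega\times(0,T);H^1_0)$, and It\^o's formula applies to $\|u\|_2^2$ \cite{KRo}.

\begin{theorem}\label{Rd}
Let Assumption \ref{par} hold and $\gamma\in\bR$. For $f\in\bH^\gamma_p$ and $g\in\bH^{\gamma+1}_p$, system \eqref{model} has a unique solution $u\in\cH^{\gamma+2}_p$, and
\begin{equation}\label{Rdest}
\|u_{xx}\|_{\bH^\gamma_p}\le N\big(\|f\|_{\bH^\gamma_p}+\|g_x\|_{\bH^\gamma_p}\big),\qquad N=N(d,d_1,p,\delta,K).
\end{equation}
\end{theorem}

We first treat a single frequency. Put $q=p/2$ and $\phi_z(x)=(1+\eps_0^2|x-z|^2)^{-d-1}$, where $\eps_0=\eps_0(d,d_1,p,\delta,K)$ is small.

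\begin{lemma}\label{energy}
Let $U$ be the variational solution of \eqref{model} on $\bR^d$, or on $\bR^d_+$ with $d\ge2$, with free terms $f=D_iF^i$ and $g=G$, where $F,G\in\bL_2$. Suppose that the Fourier transform of $U$ in $x$, respectively in $x'$, is supported in $\{1/2\le|\xi|\le2\}$. Put $X=\|\phi_zU\|_2^2$ and $H=\|\phi_zF\|_2^2+\|\phi_zG\|_2^2$. Then
\begin{equation}\label{e1}
\bE\int_0^TX^q\,dt\le N\,\bE\int_0^TH^q\,dt .
\end{equation}
On $\bR^d$ we also have
\begin{equation}\label{e2}
dX\le(-cX+NH)\,dt+\Theta_m\,dw^m_t,\qquad|\Theta|^2\le NX(X+H),
\end{equation}
and \eqref{e1} holds with $X$ replaced by $X^*(t)=\sup_{s\le t}e^{-c(t-s)/2}X(s)$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_z$, $W=\phi U$ and $Y=\|W_x\|_2^2$. The support condition gives $U=\sum_ik_i*U_{x^i}$ with Schwartz kernels acting in $x$ or in $x'$. Also $\phi(x)\le N(1+|y|^2)^{d+1}\phi(x-y)$ uniformly in $\eps_0\le1$. Hence $\|\phi U\|_2\le N\|\phi U_x\|_2$. Since $|\phi_x|+|\phi_{xx}|\le N\eps_0\phi$, for small $\eps_0$ we get $X+\|\phi U_x\|_2^2\le NY$. It follows that $W$ solves \eqref{model} with free terms $\tilde f,\tilde G$ satisfying
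\[
|(\tilde f,W)|\le N(\sqrt{HY}+\eps_0Y),\qquad\|\tilde G\|_2^2\le N(H+\eps_0^2Y).
\]
By It\^o's formula, $dX=\mu\,dt+\Theta_m\,dw^m_t$, where
\begin{gather*}
\mu=-2(W_{x^i},A^{ij}W_{x^j})+2(\tilde f,W)+\|\Sigma^iW_{x^i}+\tilde G\|_2^2,\\
\Theta_m=2(W,\Sigma^i_mW_{x^i}+\tilde G_m).
\end{gather*}
Symmetry gives $(W,S^i_mW_{x^i})=0$, so $|\Theta|^2\le4X\|(\Sigma^i-S^i)W_{x^i}+\tilde G\|_2^2$. Extend $W$ by zero and apply \eqref{msp} to the real and imaginary parts of its Fourier transform. For small $\eps_0$ this yields
\[
\mu+\tfrac{p-2}4|\Theta|^2/X\le-\delta Y+NH\le-cX+NH,
\]
with $0/0=0$. Consequently,
\begin{equation}\label{e3}
dX^q\le qX^{q-1}(-cX+NH)\,dt+qX^{q-1}\Theta_m\,dw^m_t .
\end{equation}
Stopping, taking expectations and using Young's inequality, we obtain \eqref{e1}.

On $\bR^d$ the support condition also gives $Y\le NX$, whence \eqref{e2}. For an integer $l\ge0$ let $I_l=[l-1,l+1]\cap[0,T]$ and $\chi(t)=\min(t-l+1,1)$. Apply the Burkholder--Davis--Gundy inequality to $\chi X^q$, using \eqref{e3}. With $J=\int_{I_l}(X^q+H^q)\,dt$ we get
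\[
\bE\sup_{I_l}\chi X^q\le N\bE J+N\bE\big(J\sup_{I_l}\chi X^q\big)^{1/2}.
\]
After a further stopping, this gives $\bE\sup_{[l,l+1]\cap[0,T]}X^q\le N\bE J$. Finally, $\int_0^T(X^*)^q\,dt\le N\sum_l\sup_{[l,l+1]\cap[0,T]}X^q$, and \eqref{e1} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rd}]
For $\kappa=0$ in \eqref{seg} the theorem is in \cite{Kr99}. Estimate \eqref{Rdest} and the equation control the remaining norms of $u$, with a constant depending on $T$. By the method of continuity it is enough to prove \eqref{Rdest} for a given $u\in\cH^{\gamma+2}_p$. Applying $(1-\Delta)^{\gamma/2}$ and then cutting off and mollifying, we may assume that $\gamma=0$ and that $u$ is smooth and compactly supported in $x$. Each derivative $U=u_{x^l}$ has free terms $D_iF^i$ and $G$, with $F^i=1_{i=l}f$ and $G=g_{x^l}$. We must show that $\|U_x\|_{\bL_p}\le N\|(F,G)\|_{\bL_p}$. For $p=2$ this is the energy inequality, so let $q>1$.

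{\bf Step 1.} Let $U_j,F_j,G_j$, $j\in\mathbb Z$, be the Littlewood--Paley pieces, and put
\begin{align*}
X_j(t,z)&=4^j2^{jd}\int\phi_0^2(2^j(x-z))|U_j|^2\,dx,\\
H_j(t,z)&=2^{jd}\int\phi_0^2(2^j(x-z))(|F_j|^2+|G_j|^2)\,dx .
\end{align*}
The reproducing formula gives $|DU_j(t,z)|^2\le NX_j(t,z)$. Let $\|\cdot\|_q$ be the norm of $L_q(\Omega\times(0,T)\times\bR^d)$, and put $\mathsf H=\|(F,G)\|^2_{\bL_p}$. By the Littlewood--Paley theorem it suffices to bound $\mathsf X=\|\sum_jX_j\|_q$ by $N\mathsf H$, where $j$ runs over an arbitrary finite set.

If $k_j$ are dilates, in $t$ or in $z$, of one kernel with an integrable radially decreasing majorant, then duality and the maximal theorem give
\begin{equation}\label{dual}
\Big\|\sum_jk_j*h_j\Big\|_q\le N\Big\|\sum_jh_j\Big\|_q,\qquad h_j\ge0 .
\end{equation}
In particular, $\|\sum_jH_j\|_q\le N\mathsf H$. Put $X^*_j(t)=\sup_{s\le t}e^{-c4^j(t-s)/2}X_j(s)$. By Lemma \ref{energy} and parabolic scaling,
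\begin{equation}\label{star}
\|\sup_jX_j^*\|_q^q\le\sum_j\|X_j^*\|_q^q\le N\sum_j\|H_j\|_q^q\le N\mathsf H^q .
\end{equation}
This also shows that $\mathsf X<\infty$.

{\bf Step 2.} The scaled form of \eqref{e2} gives
\begin{gather*}
\sum_jX_j(t)\le N\sum_j\int_0^t4^je^{-c4^j(t-s)}H_j(s)\,ds+Z(t),\\
Z(t)=\sum_j\int_0^te^{-c4^j(t-s)}\Theta_{j,m}(s)\,dw^m_s,
\end{gather*}
where $|\Theta_j|^2\le N4^jX_j(X_j+H_j)$. By \eqref{dual}, the first sum has norm at most $N\mathsf H$.

We have $\sum_j(4^jt)^{1/2}e^{-c4^jt}\le N$ for $t>0$. Put $k_j(t)=4^j(4^jt)^{-1/2}e^{-c4^jt/2}1_{t>0}$. The Cauchy--Schwarz inequality gives
\[
\int_0^t\Big|\sum_je^{-c4^j(t-s)}\Theta_j(s)\Big|^2ds\le N\sup_jX_j^*(t)\sum_jk_j*(X_j+H_j)(t).
\]
Use the Burkholder--Davis--Gundy inequality for each fixed $(t,z)$, and then \eqref{dual} and \eqref{star}. We obtain $\|Z\|_q\le N\mathsf H^{1/2}(\mathsf X+\mathsf H)^{1/2}$. Hence $\mathsf X\le N\mathsf H$.
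\end{proof}

\section{The system on $\bR^d_+$}\label{half}

We recall the spaces of \cite{Kr99b}. Take $0\le\zeta\in C_0^\infty(\bR_+)$ with $\sum_n\zeta(e^{-n}x^1)=1$, and set
\[
\|v\|^p_{H^\gamma_{p,\theta}}=\sum_{n\in\mathbb Z}e^{n\theta}\|\zeta(x^1)v(e^nx)\|^p_{H^\gamma_p}.
\]
Let $M$ be multiplication by $x^1$. Then $L_{p,\theta}:=H^0_{p,\theta}=L_p((x^1)^{\theta-d}dx)$. For $\gamma=1,2,\dots$ the norm is equivalent to $\sum_{l\le\gamma}\|M^lD^lv\|_{L_{p,\theta}}$. The set $C_0^\infty(\bR^d_+)$ is dense in all these spaces.

The localization principle for $H^\gamma_p$ \cite[Lemma 6.7]{Kr99} gives a description by balls. If $0\ne\chi\in C_0^\infty(B_1)$ and $r(y)$ is measurable with $c\rho(y)\le r(y)\le\rho(y)/4$, then
\begin{equation}\label{balls}
\|v\|^p_{H^\gamma_{p,\theta}}\sim\int\|\chi\,v(y+r(y)\,\cdot)\|^p_{H^\gamma_p}\,\rho(y)^{\theta-d}\,dy ,
\end{equation}
with constants depending only on $c,\chi,d,p,\gamma,\theta$. Here $\rho(y)=y^1$.

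Define $\bH^\gamma_{p,\theta}$ and $\bL_{p,\theta}$ as before, and put
\[
[u]_\gamma=\|M^{-1}u\|_{\bH^\gamma_{p,\theta}},\qquad
\cD_\gamma=\|Mf\|_{\bH^\gamma_{p,\theta}}+\|g\|_{\bH^{\gamma+1}_{p,\theta}} .
\]
The space $\frH^{\gamma+2}_{p,\theta}$ consists of the processes with $du=f\,dt+g_m\,dw^m_t$ and finite norm $[u]_{\gamma+2}+\cD_\gamma$. In this section $u(0)=0$. When $u$ solves \eqref{model}, $\cD_\gamma$ or $\cD_\gamma(u)$ refers to the free terms in \eqref{model}.

We call $u$ \emph{regular} if it belongs to $\frH^l_{p,\theta}\cap\frH^l_{2,d}$ for all $l$ and vanishes outside a fixed strip $c\le x^1\le1/c$. Cutting off and mollifying in $x$ shows that regular processes are dense in $\frH^{\gamma+2}_{p,\theta}$.

The following notion is a one-dimensional $L_p$ counterpart of admissibility in \cite{KL}.

\begin{definition}\label{adm}
Let $d=1$ and $0<\vartheta<p$. A pair $(A,\Sigma)$ satisfying Assumption \ref{par} is \emph{$(p,\vartheta)$-admissible with constant $N_0$} if, for all $T$ and all $\kappa\in[0,1]$, every regular solution of \eqref{model} with coefficients $(A_\kappa,\Sigma_\kappa)$ satisfies
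\begin{equation}\label{admest}
\|M^{-1}u\|_{\bL_{p,\vartheta}}\le N_0\big(\|Mf\|_{\bL_{p,\vartheta}}+\|Mg_x\|_{\bL_{p,\vartheta}}\big).
\end{equation}
\end{definition}

\begin{theorem}\label{suff}
Let $d=1$ and let Assumption \ref{par} hold. Suppose that $|\Sigma\eta|^2\le2\beta\,\eta\cdot A\eta$ for all $\eta$, with $\beta<1$, and that $A_{\rm s}=(A+A^*)/2$ has condition number at most $\varkappa$. Put $\beta_p=(p-1)(100\varkappa)^{1-2/p}\beta$. Then $(A,\Sigma)$ is $(p,\vartheta)$-admissible, with $N_0=N_0(d_1,p,\vartheta,\beta,\varkappa,\delta,K)$, in each of the following cases:

(i) $\beta_p<1$ and $\frac{2p}\pi\arctan\sqrt{\beta_p}<\vartheta<p$;

(ii) $p=2$, $A=A^*$ and $2-\pi/\arccos(-\beta)<\vartheta<2$.
\end{theorem}

One can always take $\beta=1-\delta/K$ and $\varkappa=K/\delta$.

The proof uses the sine transform $\hat v(\lambda)=\sqrt{2/\pi}\int_0^\infty v(x)\sin\lambda x\,dx$. Let $\Lambda$ and $P_j$ multiply $\hat v$ by $\lambda$ and by $1_{[2^j,2^{j+1})}$, respectively. Let $\cF$ be the unitary Fourier transform on $\bR$, and let $\cM v(k)$ be the image under $\cF$ of $y\mapsto e^{y/2}\hat v(e^y)$. Thus $\cM$ is an isometry in $L_2$. Put
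\[
\alpha=\vartheta/p\in(0,1),\qquad s=\tfrac32-\alpha,\qquad
|v|_\sigma^p=\sum_{j\in\mathbb Z}\|\Lambda^\sigma P_jv\|_2^p,
\]
and $\tau(k)=\cot\frac\pi2(\alpha+ik)$. Then
\[
|\tau(k)|^2=\frac{\cosh\pi k+\cos\pi\alpha}{\cosh\pi k-\cos\pi\alpha},\qquad
\bar\tau:=\sup|\tau|=\max\Big(1,\cot\frac{\pi\alpha}2\Big)\ge\frac1{2\alpha}.
\]

\begin{lemma}\label{sine}
For $v\in C_0^\infty(\bR_+)$ with values in a Hilbert space,
\begin{equation}\label{emb}
\begin{gathered}
\|M^{-1}v\|_{L_{p,\vartheta}}\le N|v|_s,\\
|v|_{s-2}\le N\|Mv\|_{L_{p,\vartheta}},\qquad
|v|_{s-1}\le N\|Mv_x\|_{L_{p,\vartheta}},
\end{gathered}
\end{equation}
and
\begin{equation}\label{symbol}
\cM\Lambda^{s-1}v_x=\tau\,\cM\Lambda^sv,\qquad|v_x|_{s-1}\le5^{1-2/p}\,\bar\tau\,|v|_s .
\end{equation}
The identity in \eqref{symbol} holds for all $v\in H^1_0$ with $\Lambda^sv\in L_2$.
\end{lemma}

\begin{proof}
Since $|\sin\lambda x|\le\min(1,\lambda x)$,
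\begin{gather*}
|P_jv(x)|\le N2^{j/2}\min(1,2^jx)\|P_jv\|_2,\\
\|P_jv\|_2\le N2^{j/2}\int_0^\infty\min(1,2^jx)|v|\,dx .
\end{gather*}
Write $t=2^jx$. It follows that
\begin{gather*}
x^{\alpha-1}|v(x)|\le N\sum_j\min(t^{\alpha-1},t^\alpha)\|\Lambda^sP_jv\|_2,\\
\|\Lambda^{s-2}P_jv\|_2\le N\int_0^\infty\min(t^{-\alpha},t^{1-\alpha})\,x^{1+\alpha}|v|\,\frac{dx}x .
\end{gather*}
Schur's test between $\ell_p$ and $L_p(dx/x)$ gives the first two inequalities in \eqref{emb}. The third follows in the same way from $\lambda\hat v=\sqrt{2/\pi}\int(\cos\lambda x-1)v_x\,dx$.

The cosine transform of $v_x$ is $\lambda\hat v$. Passing from the cosine to the sine transform is a Hilbert transform:
\[
\widehat{v_x}(\lambda)=\frac2\pi\,{\rm p.v.}\!\int_0^\infty\frac{\lambda\mu\,\hat v(\mu)}{\lambda^2-\mu^2}\,d\mu .
\]
In the variable $y=\ln\lambda$, the map $\mathcal T:\Lambda^sv\mapsto\Lambda^{s-1}v_x$ is therefore convolution with $\frac2\pi e^{-\alpha y}/(1-e^{-2y})$. Its symbol is $\tau$, by the classical formula ${\rm p.v.}\int_0^\infty t^{a-1}(1-t^2)^{-1}dt=\frac\pi2\cot\frac{\pi a}2$ for $0<{\rm Re}\,a<2$. Truncation in $\lambda$ extends the identity to the stated class.

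The kernel is at most $\frac8{3\pi}e^{-\alpha y}$ for $y\ge\ln2$, and at most $\frac8{3\pi}e^{-(2-\alpha)|y|}$ in modulus for $y\le-\ln2$. Each $P_j$ is restriction to a $y$-interval of length $\ln2$. Hence
\[
\sum_{l:\,|l-j|\ge2}\|P_j\mathcal TP_l\|\le\frac8{3\pi}\Big(\frac1\alpha+\frac1{2-\alpha}\Big)\le\frac8\pi\bar\tau .
\]
The three remaining blocks together contribute at most $\sqrt3\,\bar\tau$. So $\mathcal T$ has norm at most $5\bar\tau$ on the $\ell_\infty$-sum of the blocks, and norm $\bar\tau$ on their $\ell_2$-sum. Interpolation gives the inequality in \eqref{symbol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
The hypotheses are preserved along \eqref{seg}, so we take $\kappa=1$. Let $u$ be regular. By \eqref{emb} it is enough to prove
\begin{equation}\label{besov}
\bE\int_0^T|u|_s^p\,dt\le N\,\bE\int_0^T\big(|f|_{s-2}^p+|g|_{s-1}^p\big)\,dt .
\end{equation}
The left side is finite because $|u|_s=|u_{xx}|_{s-2}$.

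{\bf Case (i).} The assumption says that $\beta_p\bar\tau^2<1$. At each $(\omega,t)$ put $V=A_{\rm s}^{1/2}u$ and
\begin{gather*}
a_j=2^j\|\Lambda^{s-1}P_ju\|_2,\qquad b_j=\|\Lambda^sP_jV\|_2,\qquad e_j=\|\Lambda^{s-1}P_jV_x\|_2,\\
f_j=\|\Lambda^{s-2}P_jf\|_2,\qquad g_j=\|\Lambda^{s-1}P_jg\|_2,\qquad Q=\sum_ja_j^{p-2}b_j^2 .
\end{gather*}
The operator $\partial_x^2=-\Lambda^2$ commutes with $P_j$. It\^o's formula for $2^{j(p-2)}\|\Lambda^{s-1}P_ju\|_2^p$ therefore gives
\begin{equation}\label{lyap}
0\le\bE\int_0^Ta_j^{p-2}\Big(-2b_j^2+4a_jf_j+(p-1)\big(\sqrt{2\beta}\,e_j+g_j\big)^2\Big)dt .
\end{equation}
Let $\lambda_-\le\lambda_+$ be the extreme eigenvalues of $A_{\rm s}$. Then $\lambda_-^{1/2}a_j\le b_j\le2\lambda_+^{1/2}a_j$, so
\[
\|a\|_{\ell_p}^p\le Q/\lambda_-,\qquad\|b\|_{\ell_p}^p\le(4\lambda_+)^{p/2-1}Q .
\]
By H\"older's inequality and \eqref{symbol},
\[
\sum_ja_j^{p-2}e_j^2\le\|a\|_{\ell_p}^{p-2}\,25^{1-2/p}\bar\tau^2\|b\|_{\ell_p}^2\le(100\varkappa)^{1-2/p}\bar\tau^2Q .
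\]
Sum \eqref{lyap} over $j$. The leading terms contribute at most $-2(1-\beta_p\bar\tau^2)Q$, and $Q\ge\delta2^{-p}|u|_s^p$. Young's inequality now gives \eqref{besov}.

{\bf Case (ii).} Values $\vartheta\ge1$ are covered by (i), so let $\vartheta<1$. Put
\begin{equation}\label{qstar}
b=\frac\pi{2-\vartheta}\in\Big(\frac\pi2,\pi\Big),\qquad\beta_*=-\cos b,\qquad
q_*(k)=\frac{\cosh bk}{\cosh\pi k+\cos\pi\alpha}.
\end{equation}
The assumption says that $\beta<\beta_*$. The only zeros of the denominator in the strip $|{\rm Im}\,k|<1+\alpha$ are $\pm i(1-\alpha)$. They are simple, and the numerator vanishes there because $b(1-\alpha)=\pi/2$. So $q_*$ is holomorphic in this strip and decays exponentially as $|{\rm Re}\,k|\to\infty$. Direct substitution gives
\begin{equation}\label{diffeq}
q_*(k+i)+q_*(k-i)=2\beta_*|\tau(k)|^2q_*(k),\qquad k\in\bR .
\end{equation}
Let $q=1+Lq_*$. Since $q_*>0$ on $\bR$, $|\tau|\to1$ at infinity and $\beta<1$, a large $L$ gives
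\begin{multline}\label{gap}
q(k+i)+q(k-i)-2\beta|\tau|^2q\\
=2(1-\beta|\tau|^2)+2L(\beta_*-\beta)|\tau|^2q_*\ge c>0 .
\end{multline}

Let $\mathcal Q$ be the Fourier multiplier in $y$ with symbol $q$. By Cauchy's theorem, the operators $e^{y}\mathcal Qe^{-y}$ and $e^{-y}\mathcal Qe^{y}$ are multipliers with the bounded symbols $q(k\pm i)$. They are adjoint to each other. In the variable $y$, the operator $\Lambda$ is multiplication by $e^y$.

Apply It\^o's formula to $\int q\,|\cM\Lambda^{s-1}u|^2dk$, and write $V=A^{1/2}u$. Because $A$ is symmetric, the term $Au_{xx}$ contributes
\[
-\int\big(q(k+i)+q(k-i)\big)|\cM\Lambda^sV|^2dk .
\]
The term $f$ contributes at most $N|u|_s|f|_{s-2}$. By \eqref{symbol}, the It\^o correction is at most
\[
2\beta\int q|\tau|^2|\cM\Lambda^sV|^2dk+N|u|_s|g|_{s-1}+N|g|_{s-1}^2 .
\]
Taking expectations and using \eqref{gap}, we obtain \eqref{besov}.
\end{proof}

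We now pass to any dimension. The next theorem shows that only the normal coefficients matter.

\begin{theorem}\label{halfthm}
Let Assumption \ref{par} hold, $d-1<\theta<d-1+p$ and $\gamma\in\bR$. Suppose that $(A^{11},\Sigma^1)$ is $(p,\theta-d+1)$-admissible with constant $N_0$. If $\cD_\gamma<\infty$, then \eqref{model} has a unique solution $u\in\frH^{\gamma+2}_{p,\theta}$, and
\begin{equation}\label{halfest}
[u]_{\gamma+2}\le N\cD_\gamma,\qquad N=N(d,d_1,p,\gamma,\theta,\delta,K,N_0).
\end{equation}
\end{theorem}

Conversely, apply \eqref{halfest} to $u(t,x^1)\chi(\eps x')$ and let $\eps\to0$. With Hardy's inequality this returns \eqref{admest}, so the reduction loses nothing. The proof requires two lemmas.

\begin{lemma}\label{interior}
Under Assumption \ref{par}, for all $\mu,\gamma,\theta\in\bR$, every solution $u\in\frH^{\gamma+2}_{p,\theta}$ of \eqref{model} satisfies $[u]_{\gamma+2}\le N([u]_\mu+\cD_\gamma)$.
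\end{lemma}

\begin{proof}
Fix $y$, put $r=r(y)$, and let a tilde denote the substitution $(t,x)\mapsto(r^2t,y+rx)$. Take $\chi_1\in C_0^\infty(B_1)$ with $\chi_1\chi=\chi$. Theorem \ref{Rd}, applied to $\chi\tilde u$ on $(0,r^{-2}T)$, gives
\begin{equation}\label{local}
\|\chi\tilde u\|_{\bH^{\gamma+2}_p}\le N\big(\|r^2\chi\tilde f\|_{\bH^\gamma_p}+\|r\chi\tilde g\|_{\bH^{\gamma+1}_p}+\|\chi_1\tilde u\|_{\bH^{\gamma+1}_p}\big).
\end{equation}
Raise this to the power $p$, multiply by $r^2\rho(y)^{\theta-d-p}$ and integrate. By \eqref{balls} we get the assertion for $\mu=\gamma+1$. The interpolation inequality in $H^\gamma_p$ gives $[u]_{\gamma+1}\le\eps[u]_{\gamma+2}+N_\eps[u]_\mu$, and the general case follows.
\end{proof}

\begin{lemma}\label{var}
Let $d=1$ and let $(A,\Sigma)$ be $(p,\vartheta)$-admissible. Suppose that $f\in\bL_p$ and $g\in\bH^1_p$ vanish outside a compact subset of $\bR_+$. Then the variational solution $v$ of \eqref{model} satisfies $[v]_0\le N\cD_0$, where the norms are taken with $\theta=\vartheta$.
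\end{lemma}

\begin{proof}
By \eqref{admest}, Lemma \ref{interior} and density, the a priori estimate $[v]_2\le N\cD_0$ holds in $\frH^2_{p,\vartheta}$ along \eqref{seg}. The energy and Hardy inequalities give the a priori estimate in $\frH^1_{2,1}$, whose elements are variational solutions. We use the method of continuity in $\frH^2_{p,\vartheta}\cap\frH^1_{2,1}$.

It remains to check solvability at $\kappa=0$. Finite sums of bounded predictable processes times $C_0^\infty(\bR_+)$ functions are dense in the intersection of the two data spaces. For such data, odd reflection gives a solution which is an odd Schwartz function of $x$. It lies in both solution spaces because $\vartheta>0$. The a priori estimates then give solvability for all data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{halfthm}]
For $\kappa=0$ in \eqref{seg}, the system consists of stochastic heat equations. These are uniquely solvable in $\frH^{\gamma+2}_{p,\theta}$ for all $\gamma$ and $d-1<\theta<d-1+p$ \cite[Theorem 3.3]{KLo}. By the method of continuity and density, it suffices to prove \eqref{halfest} for regular $u$. Steps 1--3 do this for $\gamma=1$.

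{\bf Step 1.} For fixed $x'$, regard \eqref{model} as a system in $x^1$, with all terms containing tangential derivatives included in the free terms. Apply \eqref{admest}, integrate in $x'$ and use Lemma \ref{interior}. This gives
\begin{equation}\label{s1}
[u]_3\le N\big(\cD_1+\|MDD'u\|_{\bL_{p,\theta}}\big).
\end{equation}
If $d=1$ the last term is absent. Let $d\ge2$, and let $\|\cdot\|_{(r)}$ be the $L_p$-norm in $(\omega,t,x')$ at height $x^1=r$. If the tangential spectrum of $u$ lies in $\{2^{j-1}\le|\xi'|\le2^{j+1}\}$, Bernstein's inequalities give
\begin{equation}\label{bern}
r\|DD'u\|_{(r)}\le N\min\big(2^jr,(2^jr)^{-1}\big)\big(\|Du\|_{(r)}+r^2\|D^3u\|_{(r)}\big).
\end{equation}
The last factor has norm at most $N[u]_3$ in $L_p(r^{\theta-d}dr)$.

{\bf Step 2.} Suppose that the tangential spectrum lies in this annulus with $j=0$. We claim that $[u]_3\le N\cD_1$.

For each $x'$, let $v$ be the variational solution of
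\[
dv=(A^{11}v_{x^1x^1}+f)\,dt+(\Sigma^1_mv_{x^1}+g_m)\,dw^m_t,\qquad v(0)=0 .
\]
The solution operator is bounded in the energy norms and commutes with Fourier multipliers in $x'$. So $v$ has the same spectral support as $u$, and $v\in L_2(\Omega\times(0,T);H^1_0(\bR^d_+))$. By Lemma \ref{var} and Bernstein's inequality,
\begin{equation}\label{vest}
[v]_0+[D'v]_0\le N\cD_0 .
\end{equation}
The difference $U=u-v$ solves \eqref{model} with free terms $\sum_{(i,j)\ne(1,1)}A^{ij}v_{x^ix^j}$ and $\sum_{i>1}\Sigma^iv_{x^i}$. These have the form $D_iF^i$ and $G$, with $|F|+|G|\le N|D'v|$. Thus Lemma \ref{energy} applies.

For $z=(0,z')$ put $m_z(x)=\phi_z^2(x)(x^1)^{2-2(\theta-d)/p}$. The exponent of $x^1$ lies in $(0,3)$. Hence $\int m_z\,dx\le N$ and $\int m_z(x)\,dz'\le N$. By Jensen's inequality,
\[
\|\phi_zD'v\|_2^p\le N\int_{\bR^d_+}|M^{-1}D'v|^p(x^1)^{\theta-d}m_z\,dx .
\]
Combining this with \eqref{e1} and \eqref{vest}, we obtain
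\begin{equation}\label{Uest}
\int_{\bR^{d-1}}\bE\int_0^T\|\phi_zU\|_2^p\,dt\,dz'\le N\cD_0^p .
\end{equation}

Fix $\eps\in(0,1)$. By \eqref{bern}, the regions $x^1\le\eps$ and $x^1\ge1/\eps$ contribute at most $N\eps[u]_3$ to $\|MDD'u\|_{\bL_{p,\theta}}$. On the cylinder $Q_z=(\eps,1/\eps)\times\{|x'-z'|<1\}$ we have, for every $\eps'>0$,
\[
\|D^2u\|_{L_p(Q_z)}\le\eps'\|u\|_{W^3_p(Q_z)}+N_{\eps,\eps'}\big(\|\phi_zU\|_2+\|v\|_{L_p(Q_z)}\big).
\]
Integrate the $p$th power in $(\omega,t,z')$ and choose $\eps'$ small depending on $\eps$. With \eqref{vest} and \eqref{Uest} we get
\[
\|MDD'u\|_{\bL_{p,\theta}}\le N\eps[u]_3+N_\eps\cD_0 .
\]
For small $\eps$, the claim follows from \eqref{s1}.

{\bf Step 3.} Decompose a regular $u$ into its Littlewood--Paley pieces $u_j$ in $x'$. They are regular. Inequality \eqref{admest} is invariant under parabolic scaling, so Step 2 gives $[u_j]_3\le N\cD_1(u_j)$ uniformly in $j$. Since $p\ge2$, the Littlewood--Paley theorem gives $\sum_j\cD_1(u_j)^p\le N\cD_1(u)^p$. Sum \eqref{bern} over $j$, using H\"older's inequality and $\sum_j\min(2^jr,(2^jr)^{-1})\le N$. We find
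\[
\|MDD'u\|^p_{\bL_{p,\theta}}\le N\sum_j[u_j]_3^p\le N\cD_1^p .
\]
By \eqref{s1}, estimate \eqref{halfest} holds for $\gamma=1$. Lemma \ref{interior} extends it to $\gamma\ge1$.

{\bf Step 4.} We show that \eqref{halfest} for $\gamma+1$ implies \eqref{halfest} for $\gamma$. Take $\zeta_1\in C_0^\infty(\bR_+)$ with $\zeta_1\zeta=\zeta$. Let $\Pi$ be a Fourier multiplier on $\bR^d$ whose symbol is in $C_0^\infty$ and equals one near the origin. Let $v_0$ solve \eqref{model} on $\bR^d$ with free terms $(1-\Pi)(\zeta f,\zeta g)$. Its spectrum avoids a neighborhood of the origin, so Theorem \ref{Rd} gives
\[
\|v_0\|_{\bH^{\gamma+2}_p}\le N\big(\|\zeta f\|_{\bH^\gamma_p}+\|\zeta g\|_{\bH^{\gamma+1}_p}\big).
\]
The free terms of $\zeta_1v_0$ differ from $(\zeta f,\zeta g)$ by $\zeta_1\Pi(\zeta f,\zeta g)$ and by commutators with $\zeta_1$. This difference is bounded in $\bH^{\gamma+1}_p\times\bH^{\gamma+2}_p$ by the same right side.

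Repeat the construction at each scale $e^n$ by parabolic scaling, and add the results. Only finitely many are nonzero, they are smooth in $x$, and their supports have bounded overlap. Their sum $v$ therefore satisfies $u-v\in\frH^{\gamma+3}_{p,\theta}$ and
\[
[v]_{\gamma+2}+\cD_{\gamma+1}(u-v)\le N\cD_\gamma(u).
\]
Thus $[u]_{\gamma+2}\le[v]_{\gamma+2}+[u-v]_{\gamma+3}\le N\cD_\gamma(u)$.
\end{proof}

\section{The system on a bounded $C^1$-domain}\label{dom}

Let $\cO$ be a bounded $C^1$-domain and $\rho(x)={\rm dist}(x,\partial\cO)$. Let $\psi$ be a regularized distance: $\psi\sim\rho$ and $|D^l\psi|\le N_l\rho^{1-l}$. The spaces $H^\gamma_{p,\theta}(\cO)$ of \cite{Lo,KK} are described by \eqref{balls}, with the integral taken over $\cO$. We define $[u]_\gamma$, $\cD_\gamma$ and $\frH^{\gamma+2}_{p,\theta}(\cO,T)$ with $\psi$ in place of $M$. We now allow an initial value in
\[
U^{\gamma+2}_{p,\theta}(\cO)=\psi^{1-2/p}L_p\big(\Omega,\cF_0;H^{\gamma+2-2/p}_{p,\theta}(\cO)\big)
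\]
and add its norm to that of $\frH^{\gamma+2}_{p,\theta}(\cO,T)$.

We use two known facts. First, for $d-1<\theta<d-1+p$ and all $\gamma$, the stochastic heat equation is uniquely solvable in $\frH^{\gamma+2}_{p,\theta}(\cO,T)$, with the estimate \eqref{mainest} below \cite{Kim}. Second \cite[Lemma 4.5]{KL},
\begin{equation}\label{gron}
\|u\|^p_{\bH^{\gamma+1}_{p,\theta}(\cO,t)}\le N\int_0^t\|u\|^p_{\frH^{\gamma+2}_{p,\theta}(\cO,t')}\,dt',\qquad t\le T .
\end{equation}

Fix $\eps_1>0$. Put $|\gamma|_+=\gamma$ for $\gamma=0,1,2,\dots$, and $|\gamma|_+=|\gamma|+\eps_1$ otherwise. Let $\cB^\mu$ be the space of bounded functions for $\mu=0$, the space $C^{\mu-1,1}$ for $\mu=1,2,\dots$, and the H\"older space $C^\mu$ otherwise. Set
\[
|b|^{(l)}_\mu=\sup_{y\in\cO}\rho(y)^l\|b(y+\tfrac12\rho(y)\,\cdot)\|_{\cB^\mu(B_1)} .
\]

\begin{assumption}\label{reg}
The following hold uniformly in $(\omega,t)$.

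(i) $A^{ij}$ and $\Sigma^i$ are continuous at each point of $\cO$.

(ii) As $\rho(y)\to0$, the oscillations of $A^{ij}$ and $\Sigma^i$ on $B_{\rho(y)/2}(y)$ tend to zero, and so does $(\rho|B^i|+\rho^2|C|+\rho|\Gamma|)(y)$.

(iii) $|A^{ij}|^{(0)}_{|\gamma|_+}+|B^i|^{(1)}_{|\gamma|_+}+|C|^{(2)}_{|\gamma|_+}+|\Sigma^i|^{(0)}_{|\gamma+1|_+}+|\Gamma|^{(1)}_{|\gamma+1|_+}\le K$.
\end{assumption}

These are the conditions of \cite[Assumption 4.6]{KL}, except that we ask for $\eps_1$ more smoothness when $\gamma$ is a negative integer. They allow the leading coefficients to oscillate, and the others to blow up, at the boundary.

For $x\in\cO$ let $n=n(x)$ be the inward unit normal at a nearest boundary point. We call $(n^in^jA^{ij}(\cdot,x),n^i\Sigma^i(\cdot,x))$ the \emph{normal pair} at $x$. The main result follows.

\begin{theorem}\label{main}
Let $p\ge2$, $\gamma\in\bR$ and $d-1<\theta<d-1+p$, and let Assumptions \ref{par} and \ref{reg} hold. Suppose that, for some $r_0>0$, one of the following holds at all $x$ with $\rho(x)<r_0$.

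(i) The normal pair satisfies \eqref{ratio}, the symmetric part of $n^in^jA^{ij}$ has condition number at most $\varkappa$, $\beta_p<1$, and $\theta$ satisfies \eqref{rc}. For $p=2$ this only requires \eqref{ratio} and \eqref{ra}.

(ii) $p=2$, the normal pair satisfies \eqref{ratio}, $n^in^jA^{ij}$ is symmetric, and $\theta$ satisfies \eqref{rb}.

(iii) The normal pair is $(p,\theta-d+1)$-admissible with a constant $N_0$ independent of $x$.

Then for all $f\in\psi^{-1}\bH^\gamma_{p,\theta}(\cO,T)$, $g\in\bH^{\gamma+1}_{p,\theta}(\cO,T)$ and $u_0\in U^{\gamma+2}_{p,\theta}(\cO)$, system \eqref{sys} has a unique solution $u\in\frH^{\gamma+2}_{p,\theta}(\cO,T)$, and
\begin{equation}\label{mainest}
\|u\|_{\frH^{\gamma+2}_{p,\theta}(\cO,T)}\le N\big(\|\psi f\|_{\bH^\gamma_{p,\theta}(\cO,T)}+\|g\|_{\bH^{\gamma+1}_{p,\theta}(\cO,T)}+\|u_0\|_{U^{\gamma+2}_{p,\theta}(\cO)}\big).
\end{equation}
The constant $N$ depends only on $d,d_1,p,\gamma,\theta,T,\cO$ and on the constants and moduli in the assumptions.
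\end{theorem}

\begin{remark}
Each of the four conditions in \cite[Theorem 3.4]{KL}, written for the normal pair, is preserved along \eqref{seg}. Together with Hardy's inequality it implies (iii), so the ranges of \cite{KL} remain available. For single equations, (iii) and the case $d=1$ of \cite{KLo} give \eqref{KLrange} under a bound on the normal noise alone. For $p>2$ that range can be larger than \eqref{rc}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{suff}, each of (i) and (ii) implies (iii). We use the method of continuity along \eqref{seg}, multiplying $B^i,C,\Gamma$ by $\kappa$. So we only have to prove \eqref{mainest} for a given solution. Subtracting a solution of the heat equation, we may assume $u_0=0$.

Functions in $\cB^{|\gamma|_+}$ are multipliers of $H^\gamma_p$ \cite[Lemma 5.2]{Kr99}. For $b$ in a bounded subset of $\cB^{|\gamma|_+}$ there is $\sigma>0$ such that
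\begin{equation}\label{mult}
\begin{aligned}
\|bv\|_{H^\gamma_p}&\le N\sup|b|^\sigma\|v\|_{H^\gamma_p}+N\|v\|_{H^{\gamma-1}_p},\\
\|bv\|_{H^{\gamma\wedge0}_p}&\le N\sup|b|^\sigma\|v\|_{H^\gamma_p}.
\end{aligned}
\end{equation}
For $\gamma=0,1,2,\dots$ this follows from Leibniz's rule. For other $\gamma$, use the multiplier bound with $\eps_1/2$ in place of $\eps_1$ and interpolate the H\"older norms.

{\bf Step 1: interior estimate.} Repeat the proof of Lemma \ref{interior} with $r(y)=c\rho(y)$, freezing $A^{ij}$ and $\Sigma^i$ at $y$. By Assumption \ref{reg}(i) and (ii), their oscillation on $B_{r(y)}(y)$ is small uniformly in $y$ when $c$ is small. By the first line of \eqref{mult}, the freezing errors are then absorbed into the left side of \eqref{local}, up to a multiple of its last term. That term also bounds the contributions of $B^i,C,\Gamma$. Hence, for every $\mu$,
\begin{equation}\label{int2}
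[u]_{\gamma+2}\le N([u]_\mu+\cD_\gamma).
\end{equation}

{\bf Step 2: a partition of unity.} Fix $\eps\in(0,1)$ and put $R=e^{1/\eps}/\eps$. Choose $\chi_1\in C_0^\infty(-1,1)$ and $\chi_2\in C_0^\infty(B_1)$ of unit $L_2$-norm. For $r>0$ and $z\in\bR^d$ set
\[
\varphi(x)=\varphi_{r,z}(x)=\chi_1\Big(\eps\ln\frac{\psi(x)}r\Big)\chi_2\Big(\frac{x-z}{Rr}\Big),\qquad
d\mathfrak m=\frac{\eps\,dr\,dz}{r(Rr)^d}.
\]
Then $\int\varphi^2\,d\mathfrak m=1$ on $\cO$, and $\psi^l|D^l\varphi|\le N_l\eps$ for $l\ge1$. For each $y$, the set of $(r,z)$ for which $\varphi\not\equiv0$ on $B_{\rho(y)/4}(y)$ has $\mathfrak m$-measure at most $N$. Apply \eqref{balls}, using $v=\int\varphi^2v\,d\mathfrak m$ and H\"older's inequality for the lower bound. For every $\mu$ we get
\begin{equation}\label{pu}
\|v\|^p_{H^\mu_{p,\theta}(\cO)}\sim\int\|\varphi v\|^p_{H^\mu_{p,\theta}(\cO)}\,d\mathfrak m,
\end{equation}
with constants independent of $\eps$.

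{\bf Step 3: boundary estimate.} Let $r\le r_1$, and let $o(1)$ denote quantities that tend to zero uniformly as $r_1\to0$ with $\eps$ fixed. Suppose $\varphi\not\equiv0$, and pick $x_0\in{\rm supp}\,\varphi$. Let $\bar x_0$ be its nearest boundary point, with normal $n$.

The support of $\varphi$ has diameter at most $2Rr$, and on it $\rho$ is comparable to $r$ with constants depending on $\eps$. Since $\partial\cO$ is $C^1$, on the support and on the balls in \eqref{balls} that meet it we have
\[
\rho(x)=(1+o(1))\,(x-\bar x_0)\cdot n .
\]
So for small $r_1$, the weighted norms of functions supported there are equivalent to their norms in the tangent half space, with constants independent of $\eps$.

Any point of the support can be joined to $x_0$ by a chain of at most $N_\eps$ balls $B_{\rho(y)/2}(y)$ with $\rho(y)\le N_\eps r$. By Assumption \ref{reg}(ii), on the support and on the balls meeting it the coefficients differ by $o(1)$ from $A^{ij}_0=A^{ij}(\cdot,x_0)$ and $\Sigma^i_0=\Sigma^i(\cdot,x_0)$. Also $\rho|B^i|+\rho^2|C|+\rho|\Gamma|=o(1)$ there.

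The process $\varphi u$ solves \eqref{model} in the tangent half space, with coefficients $A_0,\Sigma_0$ and free terms
\begin{gather*}
\begin{aligned}
&\varphi\big(f+(A^{ij}-A_0^{ij})u_{x^ix^j}+B^iu_{x^i}+Cu\big)\\
&\qquad-A_0^{ij}\big(\varphi_{x^i}u_{x^j}+\varphi_{x^j}u_{x^i}+\varphi_{x^ix^j}u\big),
\end{aligned}\\
\varphi\big(g+(\Sigma^i-\Sigma_0^i)u_{x^i}+\Gamma u\big)-\Sigma_0^i\varphi_{x^i}u .
\end{gather*}
Put $\mu=\min(\gamma,-1)$, so that $\mu\le\gamma\wedge0$ and $\mu+1=(\gamma+1)\wedge0$. After a rigid motion, Theorem \ref{halfthm} applies with $\mu$ in place of $\gamma$. Estimate the free terms on each ball in \eqref{balls} by the second line of \eqref{mult} and the bounds on $D^l\varphi$. Integration in $\mathfrak m$ gives
\[
\int_{r\le r_1}[\varphi u]^p_{\mu+2}\,d\mathfrak m\le N\cD_\gamma^p+N(\eps+o(1))^p[u]_{\gamma+2}^p ,
\]
with $N$ independent of $\eps$ and $r_1$. If $r>r_1$, then $\psi\ge e^{-1/\eps}r_1$ on ${\rm supp}\,\varphi$. Hence \eqref{pu} yields
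\[
[u]_{\mu+1}\le N\cD_\gamma+N(\eps+o(1))[u]_{\gamma+2}+N_{\eps,r_1}\|u\|_{\bH^{\gamma+1}_{p,\theta}(\cO,T)} .
\]
Insert this into \eqref{int2}, and choose first $\eps$ and then $r_1$ small. The same argument works on $(0,t)$ for each $t\le T$. Together with the equation, it gives
\[
\|u\|^p_{\frH^{\gamma+2}_{p,\theta}(\cO,t)}\le N\cD_\gamma^p+N\|u\|^p_{\bH^{\gamma+1}_{p,\theta}(\cO,t)} .
\]
Now \eqref{gron} and Gronwall's lemma prove \eqref{mainest}.
\end{proof}

\section{Sharpness of the weights for $p=2$}\label{opt}

Already for the heat equation one cannot go outside $(d-1,d+1)$ \cite{Kr99b}. It remains to examine the lower endpoints in \eqref{ra} and \eqref{rb}. Let $\cO$ be a bounded $C^1$-domain which coincides with $\bR^d_+$ inside the cube $(-3,3)^d$.

\begin{theorem}\label{sharp}
Let $p=2$, $\gamma=0$, $T>0$, $0<\beta<1$ and $\theta>d-1$.

(i) Suppose that $\theta<d-1+\frac4\pi\arctan\sqrt\beta$. Then for some $d_1$ there is a system \eqref{model} with constant coefficients, satisfying Assumption \ref{par} and satisfying \eqref{ratio} for every unit vector $n$, which for some free terms with $\cD_0<\infty$ has no solution in $\frH^2_{2,\theta}(\cO,T)$.

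(ii) Suppose that $\theta\le d+1-\pi/\arccos(-\beta)$. Then the same is true of the single equation
\[
du=(\Delta u+f)\,dt+(\sqrt{2\beta}\,u_{x^1}+g)\,dw^1_t .
\]
\end{theorem}

\begin{proof}
Put $\vartheta=\theta-d+1\in(0,1)$ and use the notation of Lemma \ref{sine}. In Steps 1--3 we work on the half line, with one Wiener process $w$.

{\bf Step 1: a family of systems.} We use the shift realization from linear systems theory. Identify $\bR^{d_1}$ isometrically with the span $E$ of the functions $t^je^{-t}$, $0\le j<d_1$, in $L_2(0,\infty)$. For $h\in E$ with $\|h\|^2\le\beta$ and for $\eps>0$, set
\[
A\eta=-\eta'+\eps\eta,\qquad\Sigma\eta=\eta(0)h .
\]
Then $\eta\cdot A\eta=\frac12\eta(0)^2+\eps\|\eta\|^2$. So $|\Sigma\eta|^2\le2\beta\,\eta\cdot A\eta$, and the system is parabolic. For $d_1=1$ we also allow $\eps=0$. The choice $h=\sqrt{2\beta}\,e^{-t}$ then gives $A=1$ and $\Sigma=\sqrt{2\beta}$. In all cases
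\[
(e^{-tA}h)(0)=e^{-\eps t}h(t)=:h_\eps(t).
\]

Let $G_0(t,x)$ be deterministic, scalar and square integrable. Let $v$ be the variational solution with $f=0$ and $g=G_0h$. Define $v_n$, $Y_n$ and $G_{n+1}$ recursively by
\[
dv_n=A(v_n)_{xx}\,dt+G_nh\,dw_t,\qquad v_n(0)=0,\qquad G_{n+1}=(Y_n)_x,
\]
where $Y_n(t,x)$ is the value at $0$ of the function $v_n(t,x)\in E$. Then
\begin{equation}\label{chaos}
\hat Y_n(t,\lambda)=\int_0^th_\eps(\lambda^2(t-t'))\,\hat G_n(t',\lambda)\,dw_{t'} .
\end{equation}
It\^o's isometry gives $\bE\int_0^\infty\|G_{n+1}\|_2^2\,dt=\|h_\eps\|^2\,\bE\int_0^\infty\|G_n\|_2^2\,dt$, and $\|h_\eps\|<1$. So $\sum_nv_n$ converges in the energy norm, and its sum is $v$. The term $Y_n$ lies in the Wiener chaos of order $n+1$. Thus $Y=\sum_nY_n$ is an orthogonal sum.

{\bf Step 2: second moments.} Put $H(y)=e^yh_\eps(e^{2y})$ and $\nu=2|\cF H|^2$. The function $\nu$ is even and nonnegative, and its integral is $\|h_\eps\|^2$. For $\lambda=e^y$ we have $\lambda h_\eps(\lambda^2t)=t^{-1/2}H(y+\frac12\ln t)$. Use It\^o's isometry in \eqref{chaos}, and then Plancherel's theorem in the variable $\frac12\ln t$. For bounded $q\ge0$ this gives
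\[
\bE\int_0^\infty\!\!\int q\,|\cM\Lambda^sY_n|^2\,dk\,dt=\bE\int_0^\infty\!\!\int(\nu*q)\,|\cM\Lambda^{s-1}G_n|^2\,dk\,dt .
\]
Define $q_0=\nu*1$ and $q_{n+1}=\nu*(|\tau|^2q_n)$. Let $0\ne G_0\in C_0^\infty(\bR_+\times\bR_+)$. Iterating the last identity with \eqref{symbol} and using orthogonality, we get
\begin{equation}\label{series}
\bE\int_0^\infty\|\Lambda^sY\|_2^2\,dt=\int_0^\infty\!\!\int\sum_nq_n\,|\cM\Lambda^{s-1}G_0|^2\,dk\,dt .
\end{equation}
Suppose that there is a bounded continuous $\varphi\ge0$, $\varphi\ne0$, such that
\begin{equation}\label{sub}
\nu*(|\tau|^2\varphi)\ge\varphi .
\end{equation}
Then $q_n\ge c\varphi$ for all $n$, by induction. The function $\cM\Lambda^{s-1}G_0(t,\cdot)$ is real analytic, so it is nonzero almost everywhere unless $G_0(t,\cdot)=0$. Hence the right side of \eqref{series} is infinite.

{\bf Step 3: verification of \eqref{sub}.} In case (ii), with the choice of $h$ in Step 1,
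\[
\int\nu(k)e^{iky}\,dk=2\int H(y'+y)H(y')\,dy'=\frac\beta{\cosh y}.
\]
By Cauchy's theorem, replacing $q_*$ by $q_*(\cdot+i)+q_*(\cdot-i)$ multiplies its Fourier transform by $2\cosh y$. So \eqref{diffeq} gives $\nu*(|\tau|^2q_*)=(\beta/\beta_*)q_*$. The assumption on $\theta$ says that $\beta\ge\beta_*$, and we take $\varphi=q_*$.

In case (i) the assumption says that $\beta|\tau(0)|^2>1$. Choose $a>0$ such that $\beta\tau_a>1$, where $\tau_a=\min_{|k|\le a}|\tau|^2$. Put $\varphi(k)=\cos(\pi k/2a)1_{|k|\le a}$. For $|k|,|k'|\le a$ we have $\varphi(k+k')+\varphi(k-k')\ge2\varphi(k)\varphi(k')$. Since $\nu$ is even, it follows that $\nu*\varphi\ge\varphi\int\varphi\nu\,dk$. So \eqref{sub} holds if
\begin{equation}\label{open}
\tau_a\int\varphi\nu\,dk>1 .
\end{equation}
The map $h_\eps\mapsto\sqrt2H$ is an isometry of $L_2(0,\infty)$ onto $L_2(\bR)$. Take a real $H$ with $\cF H$ concentrated near zero and with $2\|H\|^2$ slightly less than $\beta$. This gives an element of $L_2(0,\infty)$ of squared norm less than $\beta$ for which \eqref{open} holds. Both conditions are open in $L_2(0,\infty)$, and the Laguerre functions are complete. So they are met by $h_\eps$ for some $d_1$, some $h\in E$ with $\|h\|^2<\beta$, and some small $\eps>0$.

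{\bf Step 4: finite time and bounded domain.} Let $\mathcal G$ be the space of deterministic $G_0\in L_2(0,T;H^1_{2,\vartheta})$ which vanish for $x>1$. Since $\vartheta<1$, it embeds in $L_2((0,T)\times\bR_+)$. Suppose that $\bE\int_0^T\|\Lambda^sY\|_2^2\,dt<\infty$ for every $G_0\in\mathcal G$. By the closed graph theorem,
\[
\bE\int_0^T\|\Lambda^sY\|_2^2\,dt\le N\int_0^T\|G_0\|^2_{H^1_{2,\vartheta}}\,dt .
\]
Apply this to $G_0(l^2t,lx)$, where $G_0$ is as in \eqref{series} and $l$ is large. By Brownian scaling, the output has the law of $l^{-1}Y(l^2t,lx)$. Both sides acquire the factor $l^{-2-\vartheta}$, and $T$ becomes $l^2T$. Letting $l\to\infty$ contradicts Steps 2 and 3. Hence for some $G_0\in\mathcal G$,
\begin{equation}\label{blow}
\bE\int_0^T\|\Lambda^sv\|_2^2\,dt=\infty .
\end{equation}

On $\cO$ take $A^{11}=A$, $A^{ii}=I$ for $i>1$, and $\Sigma^1_1=\Sigma$, with all other coefficients zero. Assumption \ref{par} holds, and so does \eqref{ratio} for every $n$. Choose a smooth $\zeta(x^1)$ equal to one on $[0,3/2]$ and to zero on $[2,\infty)$, and choose $0\ne\chi\in C_0^\infty((-1,1)^{d-1})$. Then $u=\chi(x')\zeta(x^1)v(t,x^1)$ is the variational solution on $\cO$ with
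\[
f=-\chi A(2\zeta'v_{x^1}+\zeta''v)-\zeta v\,\Delta_{x'}\chi,\qquad g_1=\chi G_0h-\chi\zeta'\Sigma v .
\]
Since $v\in L_2(\Omega\times(0,T);H^1_0)$, these free terms satisfy $\cD_0<\infty$.

As $\theta<d$, any solution in $\frH^2_{2,\theta}(\cO,T)$ is variational and so equals $u$. We would then have $\zeta v\in M\bH^2_{2,\vartheta}$. The second inequality in \eqref{emb}, applied to $(\zeta v)_{xx}$ and extended by density, would give $\Lambda^s(\zeta v)\in\bL_2$. On the other hand, $(1-\zeta)v$ solves the system on $\bR$ with free terms in $\bL_2\times\bH^1_2$. By Theorem \ref{Rd} it belongs to $\bH^2_2$, so $\Lambda^s((1-\zeta)v)\in\bL_2$ as well. This contradicts \eqref{blow}.
\end{proof}

\end{document}
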